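\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\hM}{\widehat M}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[On primitives of $2$-forms and fundamental groups]{On primitives of $2$-forms and fundamental groups of compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

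\begin{abstract}
Let $\pi:\hM\to M$ be a Galois covering of a compact Riemannian manifold with $H^1_{\dR}(\hM)=0$, and let $\omega$ be a $2$-form on $M$ whose pull-back is exact. Chen and Yang proved that a radial isoperimetric inequality for the covering group controls the growth of a smooth primitive of $\pi^*\omega$. We give a short elementary proof, valid for every non-decreasing weight. The primitive is given by one formula, made of an infimum over words and a partition of unity; no currents, Hahn--Banach theorem or smoothing are needed. As applications, we recover their results on the Euler characteristic of compact K\"ahler manifolds, with the usual quadratic isoperimetric inequality in place of the radial one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the interest in the growth of primitives on covering spaces comes from a classical sign problem.

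\begin{conjecture}[Hopf]\label{hopf}
Every closed Riemannian manifold $M$ of dimension $2m$ with negative sectional curvature satisfies $(-1)^m\chi(M)>0$.
\end{conjecture}

\noindent Gromov \cite{Gro91} settled the K\"ahler case. He called a compact K\"ahler manifold $(M,\omega)$ of complex dimension $m$ \emph{K\"ahler hyperbolic} if the lift of $\omega$ to the universal covering has a bounded primitive, and proved that then $(-1)^m\chi(M)>0$. If the lift has a primitive $\eta$ with $|\eta|(x)\le C(d(x,x_0)+1)$, then $M$ is called \emph{K\"ahler non-elliptic}, and $(-1)^m\chi(M)\ge0$ by Jost--Zuo \cite{JZ00} and Cao--Xavier \cite{CX01}. These results led Chen and Yang \cite{CY17} to a question which, in degree two, reads as follows.

\begin{question}\label{que}
Suppose that a $2$-form on a compact manifold becomes exact on a Galois covering. How slowly can a primitive be made to grow, in terms of the covering group?
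\end{question}

Their answer uses the following notions. Let $G=\langle S\mid R\rangle$ be a finite presentation, where $S$ consists of a basis of the free group $F_S$ together with the inverses of its elements. For a word $w=s_1\cdots s_n$ in $S$, not necessarily reduced, write $L(w)=n$ for its length, $\bar w$ for its value in $G$, and $\bar w(i)$ for the value of $s_1\cdots s_i$. The least length of a word with value $g$ is denoted by $|g|$. When $\bar w=e$, $\Area(w)$ is the least $k$ such that $w$ is, in $F_S$, a product of $k$ conjugates of elements of $R\cup R^{-1}$.

\begin{definition}[\cite{CY17}]\label{def}
The group $G$ satisfies the \emph{radial isoperimetric inequality of degree $p$} if, for some $C>0$,
\begin{equation}\label{radial}
\Area(w)\le C\sum_{i=1}^{L(w)}\bigl(|\bar w(i)|+1\bigr)^{p-1}\qquad\text{whenever }\bar w=e.
\end{equation}
\end{definition}

\noindent Free reduction preserves the area and only deletes terms of the sum, so it does not matter whether such an inequality is imposed on all words or only on reduced ones. Throughout, manifolds are connected and coverings carry the lifted metric. Our purpose is to give a simple proof of the main theorem of \cite{CY17}.

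\begin{theorem}[{\cite[Theorem~1.4]{CY17}}]\label{main}
Let $\pi:\hM\to M$ be a Galois covering of a compact Riemannian manifold, with group $G$ and with $H^1_{\dR}(\hM)=0$, and fix $x_0\in\hM$. Suppose that $G$ satisfies \eqref{radial} for some $p\ge1$. If $\omega$ is a smooth $2$-form on $M$ and $\pi^*\omega$ is exact, then $\pi^*\omega=d\eta$ for a smooth $1$-form $\eta$ such that, for some $C>0$,
\[
|\eta|(x)\le C\bigl(d(x,x_0)+1\bigr)^{p-1}\qquad\text{for all }x\in\hM.
\]
\end{theorem}

\noindent We prove it for an arbitrary non-decreasing weight in Theorem~\ref{general}. This contains \cite[Theorem~3.1]{CY17}, where the primitive is only measurable unless the weight is at most $Ce^{C\lambda^2}$.

The proof in \cite{CY17} approximates curves by words, extends a functional on cycles by the Hahn--Banach theorem, represents the extension by a measurable form through Whitney's theory of flat cochains, and smooths that form by the heat equation. Earlier, Sikorav \cite[Theorem~1]{Sik05} had obtained smooth primitives, in every degree $\geq 2$, from weighted isoperimetric inequalities for chains. He used the Hahn--Banach theorem, Federer's approximation of normal currents and de~Rham's regularization. The argument below is special to degree two, and uses none of these tools. Starting from any smooth primitive $\eta_0$, it has three steps.
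\begin{enumerate}
\item[(i)] To each word $w$ we attach a smooth function $u_w$ such that $\eta_0+du_w$ is the translate of $\eta_0$ by $\bar w$.
\item[(ii)] For $g\in G$ we let $U_g$ be the infimum, over the words with value $g$, of $u_w$ plus a weighted length of $w$. The isoperimetric inequality makes $U_g$ finite. The competing functions differ by constants, so \emph{the infimum is already smooth}.
\item[(iii)] With an equivariant partition of unity $\{\phi_g\}$, the required form is
\[
\eta=\eta_0+d\Bigl(\sum_{g\in G}\phi_gU_g\Bigr).
\]
\end{enumerate}

\begin{remark}\label{credit}
Each step has a precedent, and the closest earlier work is that of Neumann and Reeves \cite[Lemmas~2.1 and~2.3]{NR97}. They optimize over words, with a penalty proportional to length, to construct sections of central extensions of hyperbolic groups by $\mathbb Z$, and they credit Epstein and Fujiwara for the inspiration. Step (ii) is their device with a radial weight; it is also the shortest-path potential of a graph without negative cycles. Step (i) uses the central extension attached to an exact invariant $2$-form (see e.g.\ \cite{ILM06}), and step (iii) is the usual \v Cech--de~Rham patching \cite[\S8]{BT82}. For other treatments of bounded primitives, see \cite{Ked09,Mil21}. Our contribution is to carry out the optimization on smooth functions, so that no passage from curves to words or from cochains to forms is left to be made.
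\end{remark}

As applications of Theorem~\ref{main}, we obtain the following.

\begin{theorem}\label{kahler}
Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $m$ such that $\omega$ becomes exact on the universal covering. If $\pi_1(M)$ satisfies \eqref{radial} with $p=2$, or the usual quadratic inequality $\Area(w)\le CL(w)^2$, then $M$ is K\"ahler non-elliptic and $(-1)^m\chi(M)\ge0$. This applies in particular if $\pi_1(M)$ is $\mathrm{CAT}(0)$ or automatic.
\end{theorem}

\begin{corollary}\label{hyp}
If moreover $\pi_1(M)$ is hyperbolic, then $M$ is K\"ahler hyperbolic and $(-1)^m\chi(M)>0$.
\end{corollary}

\begin{remark}
These statements are in \cite{CY17}, except for the case of the usual quadratic inequality, which is posed there as a question. In fact the radial and the usual inequalities of degree $p$ are equivalent (Corollary~\ref{equiv}). The idea is Sikorav's: we transfer to words the subdivision of loops by which he bounds primitives in terms of the real filling area \cite[\S4, Proposition~3 and its Corollary]{Sik05}. The equivalence is not used in the proof of Theorem~\ref{main}.
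\end{remark}

Section~\ref{s:general} contains the whole proof of Theorem~\ref{main}. In Section~\ref{s:poly} we compare the two isoperimetric inequalities and deduce Theorem~\ref{kahler} and Corollary~\ref{hyp}.

\section{General covering groups}\label{s:general}

In this section $f:[0,\infty)\to[1,\infty)$ is any non-decreasing function, and the weighted length of a word $w$ is
\[
\ell(w)=\sum_{i=1}^{L(w)}f\bigl(|\bar w(i)|\bigr).
\]

\begin{theorem}\label{general}
Let $\pi:\hM\to M$ be a Galois covering of a compact Riemannian manifold, with finitely presented group $G=\langle S\mid R\rangle$ and with $H^1_{\dR}(\hM)=0$, and fix $x_0\in\hM$. Suppose that, for some $C_0>0$,
\begin{equation}\label{iso}
\Area(w)\le C_0\,\ell(w)\qquad\text{whenever }\bar w=e.
\end{equation}
If $\omega$ is a smooth $2$-form on $M$ and $\pi^*\omega$ is exact, then $\pi^*\omega=d\eta$ for a smooth $1$-form $\eta$ such that, for some $C\ge1$,
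\begin{equation}\label{bound}
|\eta|(x)\le Cf\bigl(Cd(x,x_0)\bigr)\qquad\text{for all }x\in\hM.
\end{equation}
\end{theorem}

Fix a smooth $1$-form $\eta_0$ with $d\eta_0=\pi^*\omega$. Let $G$ act on functions and forms by $g_*=(g^{-1})^*$, so that $(gh)_*=g_*h_*$.

\begin{lemma}\label{l:u}
There are functions $u_w\in C^\infty(\hM)$, $w\in F_S$, and a constant $A>0$ such that
\begin{equation}\label{cocycle}
du_w=\bar w_*\eta_0-\eta_0,\qquad u_{wv}=u_w+\bar w_*u_v,
\end{equation}
and such that $|u_w|\le A\Area(w)$ whenever $\bar w=e$.
\end{lemma}

\begin{proof}
The pairs $(u,g)\in C^\infty(\hM)\times G$ with $du=g_*\eta_0-\eta_0$ form a group $E$ under
\[
(u,g)(u',g')=(u+g_*u',\,gg').
\]
Each form $g_*\eta_0-\eta_0$ is closed, as $\pi^*\omega$ is $G$-invariant, and hence exact, as $H^1_{\dR}(\hM)=0$. So the projection $E\to G$ is onto. Since $F_S$ is free, $w\mapsto\bar w$ lifts to a homomorphism $w\mapsto(u_w,\bar w)$ from $F_S$ to $E$. This gives \eqref{cocycle}.

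The kernel of $E\to G$ consists of the pairs $(c,e)$ with $c$ constant, and these are central. Thus if $w$ is a product of $k$ conjugates of elements of $R\cup R^{-1}$, then $u_w$ is a sum of $k$ constants $\pm u_r$ with $r\in R$. Take $A\geq |u_r|$ for all $r$ in the finite set $R$.
\end{proof}

Put $B=AC_0$. For $g\in G$ and $x\in\hM$, define
\[
U_g(x)=\inf\bigl\{u_w(x)+B\,\ell(w)\ :\ w\text{ a word with }\bar w=g\bigr\}.
\]

\begin{lemma}\label{l:U}
Each $U_g$ is finite and smooth, and $dU_g=g_*\eta_0-\eta_0$. For every word $v$,
\begin{equation}\label{step}
U_{g\bar v}\le U_g+g_*u_v+B\,L(v)\,f\bigl(|g|+L(v)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $\bar w=g$, then the word $wv$ has value $g\bar v$, and
\[
u_{wv}=u_w+g_*u_v,\qquad \ell(wv)\le\ell(w)+L(v)f\bigl(|g|+L(v)\bigr).
\]
Taking the infimum over $w$ proves \eqref{step}, as an inequality in $[-\infty,\infty)$. By Lemma~\ref{l:u} and \eqref{iso}, $u_w+B\ell(w)\ge0$ whenever $\bar w=e$; that is, $U_e\ge0$. So \eqref{step} with $\bar v=g^{-1}$ shows that $U_g$ is finite. Finally, all the functions $u_w+B\ell(w)$ with $\bar w=g$ have the same differential $g_*\eta_0-\eta_0$. They therefore differ by constants, and their infimum is any one of them plus a constant.
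\end{proof}

\noindent\emph{The proof of Theorem \ref{general}.}
Choose a compactly supported smooth function $\phi\ge0$ whose translates $\phi_g=g_*\phi$ satisfy $\sum_g\phi_g=1$. (Take a bump function positive on a compact set whose translates cover $\hM$, and divide it by the sum of its translates.) Set
\[
\eta=\eta_0+d\Bigl(\sum_{h\in G}\phi_hU_h\Bigr).
\]
The sum is locally finite, so $\eta$ is smooth and $d\eta=\pi^*\omega$.

Let $K$ be the support of $\phi$. The set $T=\{t\in G: tK\cap K\ne\emptyset\}$ is finite. For each $t\in T$ fix a word $v_t$ with value $t$, and choose $N$ so that $L(v_t)\le N$ and $\max_K|u_{v_t}|\le N$ for all $t\in T$. If $x\in gK\cap hK$, then $t=g^{-1}h\in T$ and $g^{-1}x\in K$, so \eqref{step} with $v=v_t$ gives
\[
U_h(x)-U_g(x)\le N+BNf(|g|+N).
\]
Exchanging $g$ and $h$, and using $|h|\le|g|+N$, we get
\begin{equation}\label{overlap}
|U_h-U_g|\le N+BNf(|g|+2N)\qquad\text{on }gK\cap hK.
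\end{equation}

Now let $x\in\hM$, and choose $g$ with $x\in gK$. Since $\sum_h\phi_h=1$, $\sum_hd\phi_h=0$ and $\eta_0+dU_h=h_*\eta_0$, we have
\[
\eta=\sum_h\phi_h\,h_*\eta_0+\sum_h(U_h-U_g)\,d\phi_h.
\]
At $x$, only those $h$ with $x\in hK$ contribute, and they lie in $gT$. As $G$ acts by isometries, the first sum has norm at most $\max_K|\eta_0|$, and $|d\phi_h|\le\max_K|d\phi|$. Hence \eqref{overlap} and $f\geq1$ give
\[
|\eta|(x)\le C_1f(|g|+2N),
\]
with $C_1$ independent of $x$ and $g$.

It remains to pass from $|g|$ to $\rho=d(x,x_0)$. The action of $G$ is proper, cocompact and isometric, so the orbit map $g\mapsto gx_0$ is a quasi-isometry by the \v Svarc--Milnor lemma \cite[I.8.19]{BH99}. Also $d(x,gx_0)\le\max_{y\in K}d(y,x_0)$. Therefore $|g|+2N\le C_2\max\{1,\rho\}$ with $C_2$ independent of $x$ and $g$. Since $f\ge1$, we conclude that $|\eta|(x)\le C_1f(C_2)f(C_2\rho)$, which gives \eqref{bound}. \qed

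\medskip

\noindent\emph{The proof of Theorem \ref{main}.}
Apply Theorem~\ref{general} with $f(\lambda)=(\lambda+1)^{p-1}$, and note that $f(C\lambda)\le C^{p-1}f(\lambda)$ for $C\ge1$. \qed

\section{Polynomial radial isoperimetric inequality}\label{s:poly}

In this section we show that the usual isoperimetric inequality implies a radial one, by the subdivision of \cite[\S4, Proposition~3]{Sik05}. No special property of $\mathrm{CAT}(0)$ or automatic groups is then needed beyond their quadratic Dehn functions.

\begin{proposition}\label{dehn}
Let $\Phi:[0,\infty)\to[1,\infty)$ be non-decreasing, and suppose that $\Area(w)\le L(w)\,\Phi(L(w))$ whenever $\bar w=e$. Then for all such $w$,
\[
\Area(w)\le6\sum_{j=1}^{L(w)}\Phi\bigl(6|\bar w(j)|+12\bigr).
\]
\end{proposition}

\begin{proof}
Let $w=s_1\cdots s_n$ and $r_i=|\bar w(i)|$, so that $r_0=r_n=0$ and $|r_i-r_j|\le|i-j|$. Let $\sigma_i$ be a word of length $r_i$ with value $\bar w(i)$. From an index $i<n$, jump to $i+k$, where $k=\lfloor r_i/2\rfloor+1$. Since $k\le\max\{r_i,1\}\le n-i$, the jumps starting from $0$ end exactly at $n$. They divide $\{1,\dots,n\}$ into blocks $\{i+1,\dots,i+k\}$.

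To each block attach the word $\tau=\sigma_i\,s_{i+1}\cdots s_{i+k}\,\sigma_{i+k}^{-1}$. It has value $e$, and $L(\tau)\le2r_i+2k\le6k$. Every $j$ in the block satisfies $r_j\ge r_i-k\ge k-2$. Hence
\[
\Area(\tau)\le6k\,\Phi(6k)\le6\sum_{j=i+1}^{i+k}\Phi(6r_j+12).
\]
In $F_S$, the word $w$ is the product of the words $\tau$ taken in order. Summing over the blocks finishes the proof.
\end{proof}

\begin{corollary}\label{equiv}
For $p\ge1$, the radial inequality \eqref{radial} holds if and only if there is $C>0$ such that $\Area(w)\le CL(w)^p$ whenever $\bar w=e$.
\end{corollary}

\begin{proof}
If $\bar w=e$ and $i\geq1$, then $|\bar w(i)|\le L(w)-i\le L(w)-1$, so \eqref{radial} implies the usual inequality. For the converse we may assume $C\geq1$. Apply Proposition~\ref{dehn} with $\Phi(\lambda)=C(\lambda+1)^{p-1}$, and use $6r+13\le13(r+1)$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{kahler}.}
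Groups that are $\mathrm{CAT}(0)$ or automatic are finitely presented and satisfy the usual quadratic inequality; see \cite[III.$\Gamma$.1.6]{BH99} and \cite[Theorem~2.3.12]{Eps92}. By Corollary~\ref{equiv}, $\pi_1(M)$ therefore satisfies \eqref{radial} with $p=2$ in every case. The universal covering has $H^1_{\dR}=0$, so Theorem~\ref{main} provides a primitive of linear growth for the lift of $\omega$. Thus $M$ is K\"ahler non-elliptic, and $(-1)^m\chi(M)\ge0$ by \cite{JZ00,CX01}. \qed

\medskip

\noindent\emph{The proof of Corollary \ref{hyp}.}
A hyperbolic group satisfies a linear isoperimetric inequality \cite[III.$\Gamma$.2]{BH99}, which is \eqref{radial} with $p=1$. Theorem~\ref{main} now provides a bounded primitive, and $(-1)^m\chi(M)>0$ by \cite{Gro91}. \qed

\end{document}
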